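# Persistence of hyperbolic sets, invariant manifolds and bifurcations on large networks

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask which long-time features of a graphon equation are shared by the finite networks that converge to it. The network vector fields do not converge in $C^1$, and previous persistence theorems concern steady-states and particular steady bifurcations. We prove that, near any compact invariant set along which individual nodes are stable, graph convergence is nevertheless a regular perturbation. The networks and their limit are factors, with exponentially contracting fibers, of vector fields on one Banach space that converge in every $C^k$ norm. Consequently periodic orbits, chaotic hyperbolic sets, normally hyperbolic manifolds and nondegenerate local bifurcations persist on dense and polynomially sparse networks. For systems with contracting nodes, such as the Wilson–Cowan model, we also prove a global theorem. If the chain recurrent set of the graphon equation is hyperbolic and isolated, then every network that is close to the graphon in operator norm and has bounded row sums has the same recurrent dynamics, whatever its size or sparsity.

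## 1 Introduction

This paper studies the long-time dynamics of network systems

$$\frac{du_i}{dt}=f(u_i)+\frac1n\sum_{j=1}^nA_{ij}D(u_i,u_j),\qquad u_i\in\mathbb R^d,\quad i=1,\dots,n. \tag{1.1}$$

The network $A$ may be weighted, signed and directed. For large $n$ one usually replaces (1.1) by the graphon equation

$$\partial_tu(t,x)=f(u(t,x))+\int_0^1W(x,y)D(u(t,x),u(t,y))\,dy . \tag{1.2}$$

One then finds oscillations, rotating waves, ring attractors or chaos in (1.2), and would like to conclude that the network has them too.

Convergence on finite time intervals is well understood [3, 15, 18], but it does not justify this conclusion. Bramburger, Holzer and Williams [9] initiated a general theory for infinite times by studying the persistence of nondegenerate steady-states and their stability on dense graphs. Steady bifurcations have been transferred for particular models: Turing bifurcations in [7], the saddle-node at the onset of Kuramoto synchronization in [8], and a pitchfork in opinion dynamics in [22]. Stable families of Kuramoto solutions are treated in [23]. We know of no general theorem for periodic orbits, invariant manifolds or chaotic sets.

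There is a basic obstacle. Write $F_n$ and $F$ for the vector fields in (1.1) and (1.2). On $L^2$ they are in general not differentiable. On $L^\infty$ they are smooth, but $DF_n$ does not converge to $DF$, even for Erdős–Rényi graphs [9]. The perturbation theory of smooth dynamical systems applies in neither space.

Our main result, Theorem 3.1, removes this obstacle. After adding exponentially contracting variables, all the networks live on one Banach space, and their vector fields converge there in every $C^k$ norm. Theorem 3.2 deduces that hyperbolic sets, normally hyperbolic manifolds and local bifurcations persist. Theorem 3.3 is global: for systems with contracting nodes it identifies all recurrent motion of the network.

To illustrate, take the neural field with $f(u)=-u$, $D(u,v)=J\tanh v$ and $W(x,y)=\cos(2\pi(x-y)-\psi)$. If $J\cos\psi>2$ and $\sin\psi\ne0$, it has a rotating wave. Delete most connections at random and rescale the rest, keeping a mean degree much larger than $\log n$. This destroys the rotational symmetry. We show that the network still has exactly one equilibrium, exactly one periodic orbit, and no other recurrent motion.

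The proof splits a network solution as $u=v+e$, where

$$v'=F(v)+K(v)e,\qquad e'=F_n(v+e)-F(v)-K(v)e, \tag{1.3}$$

and $K(v)$ is the integral part of $DF(v)$. The term $-K(v)e$ cancels the collective feedback in the second equation, which then contracts even when the network is chaotic. It makes $e$ small in $L^2$. Since $K(v)$ maps $L^2$ to $L^\infty$, the first equation is a small perturbation of (1.2). We then run the second equation for all $n$ at once, driven by the same $v$.

The stabilizing term is borrowed from master–slave synchronization [20] and data assimilation [4]. Our passage from $L^2$ to $L^\infty$ estimates develops the second-iterate argument of [9], which is related to collectively compact approximation [1].

Section 2 fixes the graph notation and Section 3 states the results. They are proved in Sections 4–6. Section 7 gives examples and Section 8 discusses what remains open. Appendix A proves the version of Anosov's stability theorem that we need.

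## 2 Graphs and Graphons

### 2.1 Kernels and their norms

A *kernel* is a bounded measurable function $U:[0,1]^2\to\mathbb R$. A graphon is a symmetric kernel with values in $[0,1]$. Put $T_Uv=\int_0^1U(\cdot,y)v(y)\,dy$ and

$$\|U\|_{\rm op}=\|T_U\|_{L^2\to L^2},\qquad \|U\|_{\rm row}=\operatorname*{ess\,sup}_x\int_0^1|U(x,y)|\,dy .$$

The cut norm satisfies [14, Lemma E.6]

$$\|U\|_\square\le\|U\|_{\rm op}\le(8\|U\|_\infty\|U\|_\square)^{1/2}. \tag{2.1}$$

For uniformly bounded kernels, convergence in cut norm and in operator norm are therefore equivalent.

### 2.2 Step kernels

Given $A\in\mathbb R^{n\times n}$ and a partition of $[0,1]$ into sets $I_1,\dots,I_n$ of positive measure, the *step kernel* of the network is

$$W_n=\frac{A_{ij}}{n|I_j|}\quad\text{on }I_i\times I_j .$$

Let $X=L^\infty([0,1];\mathbb R^d)$. Let $X_n\cong\mathbb R^{nd}$ be the subspace of functions constant on each $I_i$, and let $\Pi_n:X\to X_n$ average over the cells. Equation (1.2) with kernel $W_n$ leaves $X_n$ invariant and coincides there with (1.1). We call its solutions in $X_n$ *network solutions*.

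### 2.3 Random networks

Let the $I_j$ be intervals with $1/2\le n|I_j|\le2$. Let the entries $A_{ij}$ be independent, or independent for $i\le j$ and symmetric. Assume that $|A_{ij}|\le c/p_n$ and $\mathbb E|A_{ij}|\le c$, and that $\widehat W_n=\mathbb EW_n$ satisfies $\|\widehat W_n-W\|_{\rm row}\to0$.

This includes graphs sampled with edge probabilities $p_nW(x_i,x_j)$, $x_i\in I_i$, and weights $1/p_n$. Here $W$ may be continuous, a piecewise continuous ring graphon, or a block model. In the last case we align the cells with the blocks and let $n|I_j|\to1$ uniformly.

**Lemma 2.1.** *If $np_n/\log n\to\infty$, then almost surely*

$$\sup_n\|W_n\|_{\rm row}<\infty,\qquad \|W_n-\widehat W_n\|_{\rm op}=O\Big(\sqrt{\tfrac{\log n}{np_n}}\Big),\qquad\|W_n-W\|_{\rm op}\to0 .$$

*For any fixed separable set of bounded functions, almost surely $\|T_{W_n-W}g\|_\infty\to0$ for all $g$ in the set.*

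*Proof.* The entries have variance at most $c^2/p_n$. The matrix Bernstein inequality [21] and the Borel–Cantelli lemma give the second bound. The third follows because $\|U\|_{\rm op}^2\le\|U\|_\infty\|U\|_{\rm row}$ for $U=\widehat W_n-W$.

By the scalar Bernstein inequality, a row average of $|A_{ij}|$, or of $A_{ij}$ against a fixed bounded vector, deviates from its mean by $t\le1$ with probability at most $2e^{-c'np_nt^2}$. A union bound gives the first claim, and the last one for countably many $g$. The row bound extends it to their closure. ∎

## 3 Main Results

### 3.1 Problem setting

For a kernel $U$, let $F_U(u)$ be the right side of (1.2) with $U$ in place of $W$. Its derivative is $DF_U(u)=B_U(u)+K_U(u)$, where

$$B_U(u)(x)=f'(u(x))+\int_0^1U(x,y)D_1(u(x),u(y))\,dy$$

acts by multiplication and

$$K_U(u)\xi=\int_0^1U(\cdot,y)D_2(u(\cdot),u(y))\,\xi(y)\,dy .$$

We write $F,B,K$ when $U=W$, and $F_n,B_n,K_n$ when $U=W_n$. We set $F_\infty=F$, and $\Phi_t$ denotes the flow of $F$. Distances in $X$ use the supremum norm.

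A solution is *complete* if it is defined on $\mathbb R$. A compact invariant set is *isolated* if it contains every complete solution that stays in some neighborhood of it.

A compact invariant set $\Lambda\subset X$ is **node-stable with rate $\beta>0$** if, along its orbits $v(t)$, the evolution operator of the *node equation* $\xi'=B(v(t))\xi$ satisfies

$$\|\mathcal S(t,s)\|\le Me^{-\beta(t-s)},\qquad t\ge s,$$

with a uniform $M$. This says that a single node recovers from a perturbation when all the others are left undisturbed. It does not prevent collective instability. For a scalar steady-state it is the condition $Q>0$ of [9].

We say that $\Lambda$ has a *trichotomy with rates $0\le a<b$* if there is a continuous invariant splitting $X=E^s\oplus E^c\oplus E^u$ over $\Lambda$, with $E^c$ and $E^u$ finite-dimensional, such that for $t\ge0$

$$\|D\Phi_t|_{E^s}\|+\|D\Phi_{-t}|_{E^u}\|\le Me^{-bt},\qquad\|D\Phi_{\pm t}|_{E^c}\|\le Me^{at}.$$

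The *index* is $\dim E^u$. We use two cases.

- $\Lambda$ is **hyperbolic** if $E^c_v=\operatorname{span}F(v)$. This covers hyperbolic equilibria and periodic orbits, horseshoes and hyperbolic attractors, and one may take $a=0$.
- $\Lambda$ is a **normally hyperbolic manifold** if it is a compact connected $C^2$ manifold without boundary, $E^c=T\Lambda$ and $b>2a$.

The same terms apply to other vector fields. An *$\varepsilon$-equivalence* from $\Lambda$ to an invariant set of $F_U$ is a homeomorphism $h$ such that

$$\tfrac d{dt}h(\Phi_tv)=(1+\alpha(\Phi_tv))\,F_U(h(\Phi_tv))$$

for a continuous $\alpha$ with $|\alpha|\le\varepsilon$. It maps orbits to orbits for all time, and it changes periods and topological entropy by a factor $1+O(\varepsilon)$.

### 3.2 Assumptions and main results

**Hypothesis 1.** The functions $f$ and $D$ are $C^\infty$.

**Hypothesis 2.** There are positive $\delta_n\to0$ with $\|W_n-W\|_{\rm op}\le\delta_n$, and $\sup_n\|W_n\|_{\rm row}<\infty$. There are also uniformly bounded kernels $\widehat W_n$ and an integer $q\ge1$ such that

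$$\sup_n\|W_n-\widehat W_n\|_\infty\,\|W_n-\widehat W_n\|_{\rm op}^{\,q}<\infty .$$

For uniformly bounded $W_n$ one takes $\widehat W_n=W_n$, and Hypothesis 2 is just convergence in cut norm.

**Hypothesis 3.** The set $\Lambda\subset X$ is compact and invariant for (1.2). For every $v\in\Lambda$ and every continuous $g:\mathbb R^d\to\mathbb R$,

$$\|T_{W_n-W}(g\circ v)\|_\infty\to0,\qquad \operatorname{dist}(v,X_n)\to0 .$$

By Lemma 2.1, Hypotheses 2 and 3 hold almost surely for the random networks of Section 2.3 if $np_n\ge n^{\epsilon}$ for some $\epsilon>0$ and $\Lambda$ consists of continuous functions. Jumps at cell boundaries are also allowed.

**Theorem 3.1.** *Assume Hypotheses 1–3, let $\Lambda$ be node-stable with rate $\beta$, and fix $0<\gamma<\beta$. There are a Banach space $Z$, a bounded open set $\mathcal O\subset Z$ and an integer $N$ with the following property. For each $n\in\{N,N+1,\dots,\infty\}$ there are a smooth vector field $V_n$ on $Z$ and a linear surjection $\pi_n:Z\to X$ of norm at most one such that:*

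1. *On every bounded set, all derivatives of $V_\infty$ are bounded, and $\|V_n-V_\infty\|_{C^k}=O(\delta_n)$ for every $k$.*
2. *$\pi_nV_n=F_n\circ\pi_n$.*
3. *If two solutions of $V_n$ stay in $\mathcal O$ during $[s,t]$ and have the same image under $\pi_n$, then $\|z(t)-\bar z(t)\|\le Ce^{-\gamma(t-s)}\|z(s)-\bar z(s)\|$.*
4. *$\pi_\infty$ maps a compact $V_\infty$-invariant set $\tilde\Lambda\subset\mathcal O$ homeomorphically onto $\Lambda$. For each neighborhood $\mathcal O'$ of $\tilde\Lambda$ there is $r>0$ such that, for all large $n$, every complete solution of $F_n$ staying within $r$ of $\Lambda$ is the image of a complete solution of $V_n$ in $\mathcal O'$.*
5. *For $n<\infty$, $\pi_n$ maps complete solutions in $\mathcal O$ to network solutions. Moreover $\|\pi_nz-\pi_\infty z\|_2\le\delta_n\|z\|$, and $\|\pi_nz-\pi_\infty z\|_\infty\to0$ uniformly on $\tilde\Lambda$.*

Parts (a) and (b) of the next theorem do not assume node stability, because it follows from hyperbolicity (Lemma 5.1).

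**Theorem 3.2.** *Assume Hypotheses 1–3. The following hold for all large $n$.*

*(a) If $\Lambda$ is hyperbolic, the network has a hyperbolic set $\Lambda_n$ and there is an index-preserving $O(\delta_n)$-equivalence $h_n:\Lambda\to\Lambda_n$. Uniformly on $\Lambda$, $\|h_n(v)-v\|_2=O(\delta_n)$ and $\|h_n(v)-v\|_\infty\to0$.*

*(b) If $\Lambda$ is a normally hyperbolic manifold, there is a $C^1$ embedding $h_n:\Lambda\to X_n$ whose image $\Lambda_n$ is invariant for the network. The $h_n$ converge to the inclusion in $C^0(\Lambda,X)$ and in $C^1(\Lambda,L^2)$.*

*In case (b), and in case (a) if $\Lambda$ is isolated, $\Lambda_n$ contains every complete network solution that stays in a fixed neighborhood of $\Lambda$.*

*(c) Suppose in (a) or (b) that $\Lambda$ uniformly attracts a neighborhood of itself. Then there is $r'>0$, independent of $n$, such that every network solution starting within $r'$ of $\Lambda$ converges to $\Lambda_n$.*

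*(d) Let $f$ and $D$ depend smoothly on parameters $\lambda$, and let $\Lambda=\{v^*\}$ be a node-stable equilibrium at $\lambda_0$. If (1.2) has a nondegenerate fold, Hopf, cusp, Bautin or Bogdanov–Takens bifurcation at $(v^*,\lambda_0)$, then the network has a bifurcation of the same type at a point $(u_n,\lambda_n)\to(v^*,\lambda_0)$.*

In (d), "nondegenerate" means two things. The spectrum on the imaginary axis consists of the critical eigenvalues, with their usual multiplicities, and is separated from the rest. The family on the center manifold satisfies the genericity conditions of [16].

The global result replaces Hypotheses 2 and 3 by an assumption on the nodes.

**Hypothesis 4.** The function $D$ is bounded. There are $R_0\ge\|W\|_{\rm row}$ and $\beta>0$ such that

$$\langle\xi,(f'(a)+sD_1(a,b))\xi\rangle\le-\beta|\xi|^2\qquad\text{for all }a,b,\xi\in\mathbb R^d,\ |s|\le R_0 .$$

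There is no restriction on $D_2$, so the coupling can be arbitrarily strong. Let $\mathcal A(U)$ be the union of the bounded complete orbits of $F_U$. We will see that $\mathcal A(W)$ is compact, and that for a step kernel $\mathcal A(U)$ is the global attractor of the network.

Let $\mathcal R(U)$ be the *chain recurrent set* of the flow on $\mathcal A(U)$. A point belongs to it if, for all $\varepsilon,T>0$, it can be joined to itself by orbit segments of duration at least $T$ with jumps smaller than $\varepsilon$. It contains the equilibria, the periodic orbits and the $\omega$-limit sets [10].

**Theorem 3.3.** *Assume Hypotheses 1 and 4, and suppose that $\mathcal R(W)$ is hyperbolic and isolated. There are $\delta_0,C>0$ with the following property. Let $U$ be the step kernel of a network of any size, with*

$$\|U\|_{\rm row}\le R_0,\qquad\|U-W\|_{\rm op}\le\delta,\qquad 0<\delta\le\delta_0 .$$

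*Then $\mathcal R(U)$ is hyperbolic for the network, and there is an index-preserving $C\delta$-equivalence $h:\mathcal R(W)\to\mathcal R(U)$ with $\|h(v)-v\|_2\le C\delta$.*

For dense graphs this requires only a small cut distance, and $W$ need only be measurable. The theorem also covers random graphs with $np_n\gg\log n$, and block networks built from expanders of large fixed degree, as long as $R_0$ bounds their rows.

**Remark 1.** The first condition in Hypothesis 3 cannot be replaced by the uniform convergence of degrees assumed in [9]. Take $f(a)=-a$, $D(a,b)=1+b$ and $W=(1+xy)/4$. The unique equilibrium is stable and equals $u^*=c_0+c_1x$ with $c_1>0$. Sample $W$ on a uniform grid, and reverse the order of the entries in the last row and column. The cut norm and the degrees still converge, and the unique network equilibrium tends to $u^*$ in $L^2$. Its last coordinate, however, tends to

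$$\int_0^1W(1,1-y)(1+u^*(y))\,dy=u^*(1)-c_1/24 .$$

Some condition on individual rows is thus needed for uniform persistence, even of steady-states.

## 4 Proof of Theorem 3.1

Section 4.1 constructs $Z$, $V_n$ and $\pi_n$. Section 4.2 shows that the second equation in (1.3) contracts. Section 4.3 treats the fibers of $\pi_n$, Section 4.4 lifts complete solutions, and Section 4.5 returns to the finite network.

### 4.1 A common phase space

Let $H_U=F_U-f$, which is linear in $U$.

**Lemma 4.1.** *Let $\|u\|_\infty,\|\bar u\|_\infty\le R$, let $k\ge0$, and let $\xi=(\xi_1,\dots,\xi_k)$ with $\|\xi_i\|_\infty\le1$. With $C$ depending only on $k$, $R$ and $D$:*

*(a) $\|H_U^{(k)}(u)[\xi]\|_\infty\le C\|U\|_{\rm row}$ and $\|H_U^{(k)}(u)[\xi]\|_2\le C\|U\|_{\rm op}$.*

*(b) $\|H_U^{(k+1)}(u)[\zeta,\xi]\|_2\le C(\|U\|_{\rm row}+\|U\|_{\rm op})\|\zeta\|_2$ and $\|K_U(u)\zeta\|_2\le C\|U\|_{\rm op}\|\zeta\|_2$.*

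*(c) $\|K_U^{(k)}(u)[\xi]\zeta\|_\infty\le C\|U\|_\infty\|\zeta\|_2$ and $\|K_U(u)-K_U(\bar u)\|_{2\to2}\le C\|U\|_\infty\|u-\bar u\|_2$.*

*Proof.* Each derivative is a finite sum of terms

$$\phi_1(x)\int_0^1 U(x,y)\,g(u(x),u(y))\,\phi_2(y)\,dy,$$

where $g$ is smooth and $\phi_1,\phi_2$ are products of components of the directions. This gives the supremum bounds.

On the relevant bounded set, $g(a,b)$ is an absolutely convergent Fourier series in $(a,b)$. Each mode is a product of a unimodular function of $a$ and one of $b$. Hence the kernel $U(x,y)g(u(x),u(y))$ has operator norm at most $C\|U\|_{\rm op}$. This proves (a) and (b), where in (b) we use the row bound when $\zeta$ occurs in $\phi_1$. The last estimate is the Hilbert–Schmidt bound. ∎

Define

$$\eta_n=\sup_{v\in\Lambda}\big(\|F_n(v)-F(v)\|_\infty+\|B_n(v)-B(v)\|_\infty+\operatorname{dist}(v,X_n)\big).$$

Then $\eta_n\to0$. Indeed, $D$ and $D_1$ are uniform limits on bounded sets of finite sums of products, so Hypothesis 3 and the row bound give convergence for each $v$. The convergence is uniform because $\Lambda$ is compact and the functions of $v$ involved are uniformly Lipschitz.

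Let $Y$ be the Banach space of sequences $e=(e_j)_{j\ge N}$ in $X$ with

$$\|e\|_Y=\sup_j\big(\|e_j\|_\infty+\delta_j^{-1}\|e_j\|_2\big)<\infty ,$$

and let $Z=X\times Y$ with the sum norm. The integer $N$ is chosen below. Put $e_\infty=0$ and $\delta_\infty=\eta_\infty=0$, and define

$$G_j(v,e_j)=F_j(v+e_j)-F(v)-K(v)e_j,$$

$$V_n(v,e)=\big(F(v)+K(v)e_n,\ (G_j(v,e_j))_{j\ge N}\big),\qquad\pi_n(v,e)=v+e_n .$$

Item 2 and the $L^2$ estimate in item 5 are immediate.

**Lemma 4.2.** *Item 1 holds.*

*Proof.* Write

$$G_j=\int_0^1DF_j(v+\theta e_j)e_j\,d\theta+H_{W_j-W}(v)-K(v)e_j .$$

Differentiate $k$ times in unit directions of $Z$, at a point of a bounded set. By Lemma 4.1(a) and (c), the result is bounded in $L^\infty$ uniformly in $j$.

Each term arising from the first or third summand contains a factor which is either $e_j$ or the $j$th component of a direction. This factor has $L^2$ norm $O(\delta_j)$, and so does the term, by (b) and (c). The second summand contributes $O(\delta_j)$ in $L^2$ by (a).

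These bounds hold for every $k$, uniformly in $j$. Taylor's theorem therefore shows that $(G_j)_j:Z\to Y$ is smooth, with derivatives bounded on bounded sets. Finally, $V_n-V_\infty=(K(v)e_n,0)$ is $O(\delta_n)$ in $C^k$ by (c). ∎

### 4.2 Stability of the correction

Fix $\gamma<\gamma_1<\gamma_2<\beta$.

**Lemma 4.3.** *There are $r_0,M_0>0$ with the following property. Suppose that on some interval a $C^1$ curve $v$ and a continuous family of multiplication operators $\tilde B$ satisfy*

$$\operatorname{dist}(v,\Lambda)\le r_0,\qquad\|v'-F(v)\|_\infty\le r_0,\qquad\|\tilde B-B(v)\|_\infty\le r_0 .$$

*Then the evolution operator $\tilde{\mathcal S}(t,s)$ of $\tilde B$ has norm at most $M_0e^{-\gamma_2(t-s)}$ on both $L^2$ and $L^\infty$.*

*Proof.* Choose $T$ with $Me^{-\beta T}\le\frac12e^{-\gamma_2T}$. By Gronwall's inequality, on any interval of length $T$ the curve $v$ stays within $C_Tr_0$ of an orbit in $\Lambda$. For small $r_0$ it follows that $\|\tilde{\mathcal S}(s+T,s)\|\le e^{-\gamma_2T}$, and we iterate. A multiplication operator has the same norm on both spaces. ∎

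**Lemma 4.4.** *There is $M_1$ such that the following holds for all small $\rho$ and all large $j$. Let $v(t)$ satisfy $\operatorname{dist}(v,\Lambda)\le\rho$ and $\|v'-F(v)\|_\infty\le r_0$. Let $w(t),\bar w(t)$ be continuous curves in the ball of radius $\rho$ in $X$. Then*

$$G_j(v,w)-G_j(v,\bar w)=L_j(t)(w-\bar w),$$

*where the evolution operator of $L_j$ has norm at most $M_1e^{-\gamma_1(t-s)}$ on both $L^2$ and $L^\infty$.*

*Proof.* Let $w_\theta=\bar w+\theta(w-\bar w)$. Then $L_j=\tilde B+E$, with

$$\tilde B=\int_0^1B_j(v+w_\theta)\,d\theta,\qquad E=\int_0^1K_j(v+w_\theta)\,d\theta-K(v).$$

Lemma 4.3 applies because $\|\tilde B-B(v)\|_\infty\le\eta_j+C\rho$. Lemma 4.1 gives $\|E\|_{2\to2}\le C(\delta_j+\rho)$. A solution of $\zeta'=L_j\zeta$ satisfies

$$\zeta(t)=\tilde{\mathcal S}(t,s)\zeta(s)+\int_s^t\tilde{\mathcal S}(t,\tau)E(\tau)\zeta(\tau)\,d\tau, \tag{4.1}$$

so Gronwall's inequality gives the $L^2$ bound.

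For the $L^\infty$ bound, write $E=E^\sharp+E^\flat$ with $E^\sharp=\int_0^1K_{W_j-\widehat W_j}(v+w_\theta)\,d\theta$. Both parts are uniformly bounded on $L^2$ and on $L^\infty$, and $E^\flat$ is uniformly bounded from $L^2$ to $L^\infty$.

Consider a product of $q+1$ factors $E$, separated by multiplication operators of norm at most one. We claim that it is uniformly bounded from $L^2$ to $L^\infty$. Expand each factor. A term containing some $E^\flat$ has this property. The remaining term has norm at most

$$C\|W_j-\widehat W_j\|_\infty\|W_j-\widehat W_j\|_{\rm op}^q,$$

which is bounded by Hypothesis 2. This proves the claim.

Substituting (4.1) into itself $q$ times now gives

$$\|\zeta(t)\|_\infty\le C(1+t-s)^qe^{-\gamma_2(t-s)}\|\zeta(s)\|_\infty+C\int_s^t(t-\tau)^qe^{-\gamma_2(t-\tau)}\|\zeta(\tau)\|_2\,d\tau .$$

Insert the $L^2$ bound and use $\|\zeta(s)\|_2\le\|\zeta(s)\|_\infty$. ∎

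Consider a solution of $V_n$ along which $\operatorname{dist}(v,\Lambda)\le\rho$ and $\|e_j\|_\infty\le\rho$ for all $j$. It satisfies $\|v'-F(v)\|_\infty\le C\rho$, so Lemma 4.4 applies for small $\rho$ and large $N$.

The forcing term $G_j(v,0)=F_j(v)-F(v)$ is at most $C\delta_j$ in $L^2$, and at most $\eta_j+C\operatorname{dist}(v,\Lambda)$ in $L^\infty$. If $e(s)=0$, variation of constants therefore gives

$$\|e_j(t)\|_2\le C_1\delta_j,\qquad\|e_j(t)\|_\infty\le C_1\Big(\eta_j+\sup_{[s,t]}\operatorname{dist}(v,\Lambda)\Big), \tag{4.2}$$

with $C_1$ independent of $\rho$ and $N$. We define

$$\mathcal O=\Big\{(v,e):\operatorname{dist}(v,\Lambda)<\rho,\ \ \sup_j\|e_j\|_\infty<\rho,\ \ \sup_j\delta_j^{-1}\|e_j\|_2<2C_1\Big\}.$$

In what follows $\rho$ is taken small first. Then $N$ is taken so large that $\eta_j$ and $\delta_j$ are small compared with $\rho$ for all $j\ge N$.

### 4.3 Contraction of the fibers

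We prove item 3. Let $z=(v,e)$ and $\bar z=(\bar v,\bar e)$ have the common image $u$, and put $\xi=v-\bar v$.

If $n=\infty$, then $\xi=0$. Otherwise $v$ and $\bar v$ both solve $v'=F(v)+K(v)(u-v)$. The derivative of the right side with respect to $v$ is

$$\xi\mapsto B(v)\xi+K'(v)[\xi](u-v). \tag{4.3}$$

On the segment from $v$ to $\bar v$, the distance to $u$ is at most $\rho$. Hence $\xi'=B(v)\xi+O(\rho\|\xi\|_\infty)$, and Lemma 4.3 gives

$$\|\xi(t)\|_\infty\le M_0e^{-\gamma_1(t-s)}\|\xi(s)\|_\infty .$$

The differences $\zeta_j=e_j-\bar e_j$ satisfy

$$\zeta_j'=L_j(t)\zeta_j+G_j(v,\bar e_j)-G_j(\bar v,\bar e_j).$$

By Lemma 4.2, the forcing is at most $C\|\xi\|_\infty$ in $Y$. Lemma 4.4 and variation of constants give item 3.

Since $\pi_n$ is linear and $\mathcal O$ is open, we can differentiate this estimate. Solutions of the variational equation that lie in $\ker\pi_n$ also decay at rate $\gamma$.

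### 4.4 Lifting complete solutions

Let $u$ be a complete solution of $F_n$ that stays within $r$ of $\Lambda$. Let $z^s=(v,e)$ solve $V_n$ with $z^s(s)=(u(s),0)$, so that $\pi_nz^s=u$. If $n<\infty$, then while $z^s\in\mathcal O$,

$$e_n'=[F_n(u)-F(u)]+[F(v+e_n)-F(v)-K(v)e_n].$$

In $L^\infty$, the first bracket is at most $\eta_n+Cr$. The second is $\tilde Be_n+O(\|e_n\|_2)$, where $\tilde B=\int_0^1B(v+\theta e_n)\,d\theta$. Lemma 4.3 and (4.2) give $\|e_n\|_\infty\le C(r+\eta_n+\delta_n)$. Thus, for $n\le\infty$,

$$\operatorname{dist}(v,\Lambda)\le\kappa:=C(r+\eta_n+\delta_n). \tag{4.4}$$

For small $r$, estimates (4.2) and (4.4) keep $z^s$ a fixed distance from the boundary of $\mathcal O$. So $z^s$ exists and stays in $\mathcal O$ for all $t\ge s$.

By item 3, $z^s(t)$ converges as $s\to-\infty$, at a rate independent of $u$. The limit $z$ is the unique complete solution in $\mathcal O$ with image $u$.

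For $n=\infty$ and $u(0)\in\Lambda$, this defines a map $\iota:u(0)\mapsto z(0)$. It is a uniform limit of continuous maps, hence continuous. Put $\tilde\Lambda=\iota(\Lambda)$. By (4.2), $\|e_j\|_\infty\le C_1\eta_j$ on $\tilde\Lambda$, which is the last assertion of item 5.

It remains to show that the lift $z=(v,e)$ is close to $\tilde\Lambda$. Fix $t$ and $T$, and choose $\bar v\in\Lambda$ within $\kappa$ of $v(t-T)$. Let $\bar z$ solve $V_\infty$ from $(\bar v,e(t-T))$ at time $t-T$. On $[t-T,t]$ we have $\|z-\bar z\|\le C_T\kappa$, so $\bar z$ stays in $\mathcal O$ if $\kappa$ is small. Comparing $\bar z$ with the orbit of $\iota(\bar v)$ by item 3, we get

$$\operatorname{dist}(z(t),\tilde\Lambda)\le Ce^{-\gamma T}+C_T\kappa .$$

Choose $T$ large, and then $r$ small and $n$ large. This proves item 4.

### 4.5 Return to the finite network

Let $z=(v,e)$ be a complete solution of $V_n$ in $\mathcal O$, with $n<\infty$. Put $u=\pi_nz$ and $w=u-\Pi_nu$. Then $\|w\|_\infty\le2(2\rho+\eta_n)$. Define

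$$\hat F(a)(x)=f(a(x))+\int_0^1W_n(x,y)D(a(x),u(y))\,dy .$$

Then $F_n(u)=\hat F(u)$, and $\hat F$ maps $X_n$ to itself. We have

$$\hat F(u)=\hat F(\Pi_nu)+\tilde Bw+O(\|w\|_\infty^2),$$

where $\tilde B$ is a matrix-valued step function within $C\rho+\eta_n$ of $B(v)$. Applying $I-\Pi_n$ gives $w'=\tilde Bw+O(\rho\|w\|_\infty)$.

By Lemma 4.3, $w$ decays exponentially in forward time. It is bounded on $\mathbb R$, so it vanishes. This completes the proof of Theorem 3.1. ∎

Note that Lemma 4.3 also applies to $B_n(u(t))$. Thus the node equation along $u$ decays at rate $\gamma$.

## 5 Proof of Theorem 3.2

### 5.1 Transfer of hyperbolicity

**Lemma 5.1.** *If $\Lambda$ has a trichotomy with rates $a<b$, then it is node-stable with rate $b$.*

*Proof.* Fix an orbit and $t>0$. By variation of constants and Lemma 4.1(c), the operator $D\Phi_t-\mathcal S(t,0)$ is bounded from $L^2$ to $L^\infty$.

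Given $\varepsilon>0$, choose a unit vector $\nu\in\mathbb R^d$ and a set $J$ with $0<|J|<\varepsilon^2$ on which $|\mathcal S(t,0)(x)\nu|\ge\|\mathcal S(t,0)\|-\varepsilon$. The functions $g\nu$, with $g$ scalar and supported in $J$, form an infinite-dimensional space. Since $E^s$ has finite codimension, it contains one of them of supremum norm one. That function has $L^2$ norm at most $\varepsilon$, so

$$\|\mathcal S(t,0)\|\le Me^{-bt}+(1+C_t)\varepsilon .$$

Let $\varepsilon\to0$. ∎

For (a)–(c), we apply Theorem 3.1 with $2a<\gamma<b$.

**Lemma 5.2.** *The set $\tilde\Lambda$ has a trichotomy for $V_\infty$ with rates $a<\gamma$, and with center and unstable bundles of the same dimensions as for $\Lambda$.*

*Proof.* The variational equation is triangular:

$$\xi'=DF(v)\xi,\qquad\zeta'=\partial_eG\,\zeta+\partial_vG\,\xi .$$

The evolution operator $\Psi$ of $\partial_eG$ decays at rate $\gamma$, by item 3. The stable bundle is $E^s\times Y$. The center and unstable bundles are the graphs over $E^c$ and $E^u$ of

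$$\xi\mapsto\int_{-\infty}^0\Psi(0,s)\,\partial_vG(z(s))\,D\Phi_s\xi\,ds .$$

The integral converges uniformly because $a<\gamma$. This gives continuity and the required bounds. Invariance is the variation of constants formula. ∎

A solution of the variational equation that is bounded on $\mathbb R$ lies in the center bundle. In particular, $\tilde\Lambda$ is hyperbolic if $\Lambda$ is.

**Lemma 5.3.** *Let $u(t)$ be a complete network solution whose node equation decays at rate $\gamma$. Consider a linear equation on a Banach space that has a trichotomy with center rate $a'<\gamma$. Suppose that a bounded surjection $\pi$ onto $L^\infty$ or $L^2$ maps its solutions to solutions of $\xi'=DF_n(u(t))\xi$, and that its solutions in $\ker\pi$ decay at rate $\gamma$. Then the variational equation on $X_n$ has a trichotomy with the same rates and the same center and unstable dimensions.*

*Proof.* A solution with a nonzero center or unstable component cannot decay at rate $\gamma$. So $\ker\pi$ lies in the stable bundle. By the open mapping theorem, $\pi$ carries the splitting to a trichotomy for $DF_n(u(t))$.

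The operator $K_n(u)$ has range in $X_n$, and $B_n(u)$ commutes with $\Pi_n$. Hence $(I-\Pi_n)\xi$ solves the node equation. It must vanish if $\xi$ grows no faster than $e^{a'|t|}$ as $t\to-\infty$. Thus the center and unstable bundles lie in $X_n$, and we intersect the stable bundle with $X_n$. ∎

We also use the roughness theorem [11, Ch. IV]. An exponential dichotomy of a linear equation with bounded operator coefficients survives uniformly small perturbations of the coefficients, with nearby projections and exponents and with uniform constants.

Apply this after shifting the coefficients by $\pm b/2$. It shows that a trichotomy with rates $0<b$ survives, with rates close to $0$ and $b$. Uniformity of the constants makes the resulting bundles continuous.

### 5.2 Hyperbolic sets

Apply Proposition A.1 to $V_\infty$ and $\tilde\Lambda$, with no fiber variable and with $P=V_n-V_\infty$. This gives an $O(\delta_n)$-equivalence $h$, within $O(\delta_n)$ of the identity, onto an invariant set of $V_n$.

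Put $h_n=\pi_n\circ h\circ\iota$. This map is injective by item 3. It takes values in $X_n$ and satisfies the stated estimates by item 5.

After the time change, the variational equation along $h(\tilde\Lambda)$ is within $O(\delta_n)$ of that along $\tilde\Lambda$. Roughness and Lemma 5.3 give a trichotomy on $\Lambda_n$ with the same dimensions. The vector field is a bounded solution of the variational equation, so it spans the center bundle. Hence $\Lambda_n$ is hyperbolic.

If $\Lambda$ is isolated, then so is $\tilde\Lambda$, by item 3. By item 4, every complete network solution sufficiently near $\Lambda$ lifts to the neighborhood in Proposition A.1. It therefore lies in $\Lambda_n$. This proves (a).

### 5.3 Invariant manifolds

We use two published results.

- *The section theorem* [13, Theorem 3.5]. Consider a $C^2$ self-map, with bounded derivatives, of a bundle of Banach discs, covering a diffeomorphism of a compact manifold. Suppose that it contracts fibers by $k<1$, that the inverse base map has derivative bounded by $\mu$, and that $k\mu^2<1$. Then its invariant section is $C^2$.
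- *The persistence theorem* [5]. Let a $C^1$ semiflow on a Banach space have a compact connected $C^2$ normally hyperbolic invariant manifold. Let other semiflows converge to it in $C^1$ near the manifold, uniformly on bounded time intervals. Then they eventually have invariant $C^1$ manifolds, given by embeddings that converge in $C^1$ to the inclusion. Each is the maximal invariant set in a fixed neighborhood.

Before constructing $V_n$, cut off $f$ and $D$ outside a large ball. This changes nothing near $\Lambda$. It gives the $V_n$ linear growth, so their flows are globally defined.

The set $\tilde\Lambda$ is the graph of a continuous map $e^*:\Lambda\to Y$. Choose a $C^2$ map within $\theta/4$ of $e^*$, and take the discs of radius $\theta$ around it. For small $\theta$ and large $T$, item 3 shows that the time-$T$ map preserves this bundle, with $k\le Ce^{-\gamma T}$. Also $\mu\le Ce^{aT}$. Since $\gamma>2a$, the section $e^*$ is $C^2$.

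By Lemma 5.2, $\tilde\Lambda$ is then a normally hyperbolic manifold. Item 1 and the persistence theorem give embeddings $\tilde h_n:\tilde\Lambda\to\mathcal O$ onto $V_n$-invariant manifolds.

By item 5, $h_n=\pi_n\circ\tilde h_n\circ\iota$ takes values in $X_n$ and converges as stated. The inclusion $\Lambda\to L^2$ is an embedding of a compact manifold, so $h_n$ is an embedding for large $n$. Maximality follows from item 4. This proves (b).

### 5.4 Basins of attraction

Suppose that $\Lambda$ uniformly attracts a neighborhood, so that it is isolated. For each $\theta>0$ there is $r'>0$ with the following property: any curve that starts within $r'$ of $\Lambda$ and satisfies $\|v'-F(v)\|_\infty\le r'$ stays within $\theta$ of $\Lambda$. This follows from Gronwall's inequality on successive intervals of a fixed large length.

Lift a network solution starting within $r'$ of $\Lambda$ by setting $z(0)=(u(0),0)$. While $z\in\mathcal O$, we have $\|v'-F(v)\|_\infty\le C\delta_n$. For small $\theta$ and large $n$, (4.2) then keeps $z$ in $\mathcal O$ and gives

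$$\operatorname{dist}(u(t),\Lambda)\le\theta+C_1(\eta_n+\theta),\qquad t\ge0 .$$

So the $\omega$-limit set of $u$ consists of complete network solutions near $\Lambda$. It lies in $\Lambda_n$, which proves (c).

### 5.5 Bifurcations

The formulas of Section 4.1 define $V_n(z,\lambda)$, and Lemma 4.2 holds jointly in $(z,\lambda)$. Item 2 holds for every $\lambda$. The arguments of Sections 4.3 and 4.5 acquire only errors $O(|\lambda-\lambda_0|)$, so they remain valid near $\lambda_0$.

It suffices to show that every subsequence has a further subsequence along which (d) holds. Choose $n_j$ with $\delta_{n_j}\le2^{-j^2}$. Let $\chi$ be smooth, supported in $(3/4,3/2)$, with $\chi(1)=1$. Then

$$V(z,\lambda,s)=V_\infty(z,\lambda)+\sum_j\chi(2^js)\,(V_{n_j}-V_\infty)(z,\lambda)$$

is smooth by item 1. It equals $V_\infty$ at $s=0$ and $V_{n_j}$ at $s=2^{-j}$.

The linearization at $\iota(v^*)$ is triangular, with diagonal blocks $DF(v^*)$ and a stable block. The center manifold theorem with parameters [12, Ch. 2] gives, for any fixed $k$, a finite-dimensional reduced family of class $C^k$ in the state and in $(\lambda,s)$. At $s=0$, the map $\pi_\infty$ conjugates it to a reduced family of (1.2).

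Each listed bifurcation is defined by transversally satisfied equations and strict inequalities on a finite jet. By the implicit function theorem, it also occurs for $s=2^{-j}$, at points $(z_j,\lambda_j)\to(\iota(v^*),\lambda_0)$.

By Section 4.5, $\pi_{n_j}z_j$ is a network equilibrium. By the proof of Lemma 5.3, $\pi_{n_j}$ maps the center space isomorphically onto that of $F_{n_j}$, which lies in $X_{n_j}$. It therefore maps the center manifold, locally diffeomorphically, onto a center manifold of $F_{n_j}$. A center manifold of the network is also one for $F_{n_j}$, and all center manifolds have the same jet. This proves (d). ∎

## 6 Proof of Theorem 3.3

Let $\|U\|_{\rm row}\le R_0$. The matrix $f'(a)+\int U(x,y)D_1(a,u(y))\,dy$ is an average of the matrices in Hypothesis 4, so it satisfies the same inequality. Thus each node equation contracts at rate $\beta$, whatever its input. Put

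$$R_1=\frac{|f(0)|+R_0\|D\|_\infty+1}{\beta},\qquad R_2=\frac{2R_0\|D\|_\infty+1}\beta .$$

Every solution eventually enters the ball of radius $R_1$ in $X$, and $\mathcal A(U)$ lies in this ball.

**Lemma 6.1.** *Let $v_k:\mathbb R\to X$ be uniformly bounded $C^1$ curves with $\kappa_k=\sup_t\|v_k'-F(v_k)\|_\infty\to0$. Then a subsequence converges in $X$, for every $t$, to a bounded complete solution of (1.2). In particular, $\mathcal A(W)$ is compact.*

*Proof.* Comparing the contracting equations at two points gives, for $x,x'$ in a set of full measure,

$$\beta|v_k(t,x)-v_k(t,x')|\le\|D\|_\infty\|W(x,\cdot)-W(x',\cdot)\|_1+2\kappa_k . \tag{6.1}$$

The rows $W(x,\cdot)$ form a separable subset of $L^1$, and the $v_k$ are uniformly Lipschitz in $t$. A diagonal argument gives a subsequence that converges for all $t$ and almost all $x$. It therefore converges in $L^2$ for all $t$.

Comparing two of the curves at the same point gives

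$$\|v_k(t)-v_l(t)\|_\infty\le\int_{-\infty}^te^{-\beta(t-s)}\big(C\|v_k(s)-v_l(s)\|_2+\kappa_k+\kappa_l\big)\,ds .$$

So the subsequence converges in $X$, and its limit solves (1.2). ∎

For a step kernel $U$, inequality (6.1) with $U$ in place of $W$ shows that $\mathcal A(U)$ consists of step functions. It is thus the global attractor of the network.

### 6.1 Splitting the network

Consider (1.3) with $F_U$ in place of $F_n$:

$$v'=F(v)+P(v,e),\qquad e'=G(v,e), \tag{6.2}$$

where $P=K(v)e$ and $G=F_U(v+e)-F(v)-K(v)e$. For $\|v\|_\infty\le R_1+1$ and $\|e\|_\infty\le R_2$, Lemma 4.1 gives

$$\|G(v,0)\|_2\le C\delta,\qquad\|\partial_vG\,\xi\|_2\le C(\delta+\|e\|_2)\|\xi\|_\infty,$$

$$\|\partial_eG-B_U(v+e)\|_{2\to2}\le C(\delta+\|e\|_2).$$

Set

$$\mathcal V=\{\|v\|_\infty\le R_1+1\},\qquad\mathcal E=\{\|e\|_\infty\le R_2,\ \|e\|_2\le C_*\delta\},\qquad C_*=4C/\beta .$$

For small $\delta$, on $\mathcal V\times\mathcal E$ we have $\|P\|_\infty\le1$ and $\langle\zeta,\partial_eG\,\zeta\rangle\le-\frac\beta2\|\zeta\|_2^2$. The second inequality gives

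$$\tfrac d{dt}\|e\|_2\le-\tfrac\beta2\|e\|_2+C\delta .$$

Pointwise, we also have $\frac d{dt}|v|\le\beta(R_1-|v|)$ and $\frac d{dt}|e|\le\beta(R_2-|e|)$. Hence $\mathcal V\times\mathcal E$ is forward invariant.

The map $(v,e)\mapsto v+e$ sends solutions of (6.2) to solutions of $F_U$. By (4.3), two solutions in $\mathcal V\times\mathcal E$ with the same sum approach each other at rate $\beta/2$.

As in Section 4.4, start at $(u(s),0)$ and let $s\to-\infty$. We find that each orbit in $\mathcal A(U)$ has a unique complete lift in $\mathcal V\times\mathcal E$, which depends continuously on $u(0)$.

### 6.2 Persistence of the recurrent set

Give $\mathcal E$ the metric $\delta^{-1}\|\cdot\|_2$, in which it is bounded and complete. The estimates above and Lemma 4.1(c) verify the hypotheses of Proposition A.1, with $\kappa=O(\delta)$ and the other constants independent of $U$.

Add the two components of the resulting map. We obtain an $O(\delta)$-equivalence $h$ from $\mathcal R(W)$ onto an invariant subset of $\mathcal A(U)$, with $\|h(v)-v\|_2=O(\delta)$.

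To prove hyperbolicity, linearize (6.2) on $X\times L^2$ with the norm $\|\xi\|_\infty+\delta^{-1/2}\|\zeta\|_2$. Both off-diagonal blocks are then $O(\delta^{1/2})$. After the time change, the first diagonal block is within $O(\delta)$ of $DF$ along $\mathcal R(W)$, and the second is uniformly contracting. Roughness gives a trichotomy.

The map $(\xi,\zeta)\mapsto\xi+\zeta$ satisfies the assumptions of Lemma 5.3, because its kernel contracts by (4.3). As in Section 5.2, $h(\mathcal R(W))$ is hyperbolic with the same indices.

### 6.3 There is no other recurrence

The flow restricted to $\mathcal R(W)$ is itself chain recurrent [10]. Equivalences preserve this property, so $h(\mathcal R(W))\subset\mathcal R(U)$.

For the converse, take step kernels $U_k$ with $\delta=\delta^{(k)}\to0$, and points $u_k\in\mathcal R(U_k)$ with lifts $(v_k,e_k)$. The $v$-components of lifted orbits solve (1.2) up to an error $O(\delta^{(k)})$. By Lemma 6.1 they are uniformly within $o(1)$ of $\mathcal A(W)$, and along a subsequence $v_k\to v\in\mathcal A(W)$.

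Fix $T$. Join $u_k$ to itself by a chain whose segments have durations in $[T,2T]$ and whose jumps are so small that the lifted jumps tend to zero. Replace the $v$-components of the initial points of the segments by nearest points of $\mathcal A(W)$, using $v$ for the first one. By Gronwall's inequality, this gives chains from $v$ to itself whose jumps tend to zero. Therefore $v\in\mathcal R(W)$.

It follows that, for small $\delta_0$, the lift of every orbit in $\mathcal R(U)$ has its $v$-component close to $\mathcal R(W)$ at all times. The last statement of Proposition A.1 gives $\mathcal R(U)\subset h(\mathcal R(W))$. ∎

## 7 Examples

### 7.1 The Wilson–Cowan model

Let $f(a)=-a$ and $D(a,b)=S(b)$, where $S$ is smooth, bounded and positive, with $S'>0$. This includes the model studied in [9]. Hypothesis 4 holds for any gain and any $R_0$. We can now count all equilibria, without any hypothesis that has to be checked.

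**Corollary 7.1.** *There is a set of graphons, open and dense in the cut distance, with the following property. For each $W$ in the set, all graphs sufficiently close to $W$ have the same finite number of equilibria of each index. These are hyperbolic, and every solution converges to one of them.*

*Proof.* Step graphons with $m$ equal blocks and values $w_{ij}\in(0,1)$ are dense [17]. For such a graphon, the attractor lies in $\mathbb R^m$, where

$$u_i'=-u_i+\frac1m\sum_jw_{ij}S(u_j).$$

Since $S>0$, the right side is a submersion in the diagonal entries $w_{ii}$. By Sard's theorem, all equilibria are nondegenerate for almost every choice of these entries.

The Jacobian is similar to a symmetric matrix, and the linearization equals $-I$ on functions with zero block averages. So the equilibria are hyperbolic in $X$, and there are finitely many. The function

$$\sum_i\int_0^{u_i}sS'(s)\,ds-\frac1{2m}\sum_{i,j}w_{ij}S(u_i)S(u_j)$$

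has derivative $-\sum_iS'(u_i)(u_i')^2$ along solutions. It is a strict Lyapunov function with finitely many values at equilibria, so $\mathcal R(W)$ is the set of equilibria [6, Proposition 6.4].

Theorem 3.3 and (2.1) give an open ball around this graphon in which the conclusion holds. Take the union of these balls. ∎

### 7.2 Rotating waves and ring attractors

Take $f(a)=-a$, $D(a,b)=J\tanh b$ and $W=\cos(2\pi(x-y)-\psi)$, with $|\psi|<\pi/2$. The plane of functions $\operatorname{Re}(\zeta e^{2\pi ix})$ is invariant, and all other Fourier modes decay like $e^{-t}$. On the plane,

$$\zeta'=-\zeta+Je^{-i\psi}\,m(|\zeta|)\frac{\zeta}{|\zeta|},\qquad m(r)=\int_0^1\cos(2\pi y)\tanh(r\cos2\pi y)\,dy .$$

The function $m$ is bounded and strictly concave on $(0,\infty)$, and $m(r)=r/2-r^3/8+O(r^5)$. For $J\cos\psi>2$, the origin is hyperbolic and there is a unique invariant circle, which is exponentially attracting in the plane.

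Every solution of the variational equation along the circle converges exponentially to a multiple of the tangent solution. Hence the circle has a trichotomy in $X$ with $a=0$ and $E^u=0$.

Let $A_{ij}=W(i/n,j/n)/p_n$ with probability $p_n$, and $A_{ij}=0$ otherwise, independently. Almost surely, the following hold for large $n$.

- Let $\psi\ne0$, $J\cos\psi>2$ and $np_n\gg\log n$. By Theorem 3.3, the recurrent set consists of one equilibrium of index two and one stable periodic orbit.
- Let $\psi\ne0$ and $np_n\ge n^\epsilon$. By Theorem 3.2(d), there is a supercritical Hopf bifurcation at some $J_n\to2/\cos\psi$.
- Let $\psi=0$, $J>2$ and $np_n\ge n^\epsilon$. The circle now consists of degenerate steady-states, to which [9] does not apply. By Theorem 3.2(b) and (c), the network has an attracting invariant circle, whose basin contains a neighborhood of size independent of $n$.

### 7.3 Chaos on Erdős–Rényi graphs

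Let $g$ be any smooth vector field on $\mathbb R^d$. Take $f(a)=-a$, $D(a,b)=g(b)+b$ and $W\equiv1$. Constant functions solve $u'=g(u)$, and the mean-zero part of any solution decays like $e^{-t}$. Every hyperbolic set of $g$ is therefore a hyperbolic set of (1.2).

Let $A$ be the adjacency matrix of $G(n,p_n)$ divided by $p_n$, with $np_n\ge n^\epsilon$. The degrees are unequal, so the constant vectors are in general not invariant. By Theorem 3.2, the network nevertheless has, almost surely for large $n$, an equivalent hyperbolic set whose entropy converges to the original one. If the original set is an attractor, so is the new one.

Every finite-dimensional hyperbolic attractor thus occurs as the collective motion of a large sparse random network.

## 8 Discussion

Near a node-stable invariant set, passing from a graphon to a large network is a smooth perturbation, up to contracting directions. Theorem 3.1 is not tied to the structures in Theorem 3.2. It makes other perturbation theorems for vector fields on Banach spaces available as well. Lemma 5.1 shows that node stability is automatic when there is uniform contraction in all but finitely many directions.

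Three limitations remain. First, Theorems 3.1 and 3.2 require polynomially growing degrees on random graphs. We go below this only for contracting nodes, in Theorem 3.3. Second, that theorem identifies the recurrent set but not the connecting orbits. Third, we say nothing about neutral nodes, as in partially locked or chimera states. There the graphon alone need not determine stability [19], so a different kind of theory is needed.

## Appendix A. Stability of hyperbolic sets

The following is Anosov's theorem [2] in a Banach space, for Lipschitz perturbations and with an additional contracting variable. The proof is the classical shadowing argument.

Let $F$ be a smooth vector field on a Banach space $X$, with derivatives bounded on bounded sets and with flow $\Phi_t$. Let $\Lambda$ be a hyperbolic set and $\mathcal V$ a bounded neighborhood of it. Let $\mathcal E$ be a nonempty, bounded, complete subset of a normed space with norm $|\cdot|$. Consider

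$$v'=F(v)+P(v,e),\qquad e'=G(v,e). \tag{A.1}$$

We assume that solutions starting in $\mathcal V\times\mathcal E$ exist, are unique, and keep $e\in\mathcal E$ for as long as $v\in\mathcal V$.

**Proposition A.1.** *Suppose that on $\mathcal V\times\mathcal E$ the map $P$ is bounded by $\kappa$ and is $\kappa$-Lipschitz, that $|G|\le C_0$, and that any two solutions satisfy*

$$\tfrac d{dt}|e-\bar e|\le-\gamma|e-\bar e|+C_0\|v-\bar v\| .$$

*There are $C,\kappa_0,\rho_0>0$, depending only on $F,\Lambda,\mathcal V,\gamma,C_0$, such that the following holds for $\kappa\le\kappa_0$. There is a $C\kappa$-equivalence $h=(h_1,h_2)$ from $\Lambda$ onto an invariant set of (A.1), with $\|h_1(z)-z\|\le C\kappa$. If $\Lambda$ is isolated, then $h(\Lambda)$ contains every complete solution in $\mathcal V\times\mathcal E$ whose $v$-component stays within $\rho_0$ of $\Lambda$.*

*Proof.* The set $\Lambda$ is the disjoint union of finitely many equilibria and a compact set on which $F\neq0$. We treat the second part. For an equilibrium, omit the time corrections $\tau_k$ below; the resulting solution is unique, hence constant.

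Let $Q^s_z,Q^u_z$ be the stable and unstable projections, and write the center projection as $\ell_z(\cdot)F(z)$. Choose $T$ so large that $e^{-\gamma T/2}\le1/4$, and that $D\Phi_T|_{E^s}$ and $D\Phi_{-T}|_{E^u}$ have norm at most $1/4$. Let $\Psi_t$ denote the forward flow of (A.1).

*Step 1: shadowing.* Let $(z_k)_{k\in\mathbb Z}$ be a sequence in $\Lambda$ with $\|\Phi_Tz_k-z_{k+1}\|\le\rho$. We seek $w_k\in\ker\ell_{z_k}$, $\tau_k\in\mathbb R$ and $e_k\in\mathcal E$, with $\|w_k\|,|\tau_k|\le r$, such that

$$\Psi_{T+\tau_k}(z_k+w_k,e_k)=(z_{k+1}+w_{k+1},e_{k+1}). \tag{A.2}$$

By Gronwall's inequality, for $T/2\le t\le2T$ the first component of $\Psi_t(v,e)$ differs from $\Phi_tv$ by a term that is $O(\kappa)$ and $O(\kappa)$-Lipschitz in $(t,v,e)$. The second component is $\frac12$-Lipschitz in $e$ and $C$-Lipschitz in $(t,v)$. The second component of (A.2) therefore determines $(e_k)$ uniquely, as a Lipschitz function of $(w,\tau)$ in the supremum norms.

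The first component then takes the form $\mathcal L(w,\tau)+\mathcal N(w,\tau)=0$, where

$$\mathcal L(w,\tau)_k=Q^s_{z_{k+1}}D\Phi_T(z_k)Q^s_{z_k}w_k+Q^u_{z_{k+1}}D\Phi_T(z_k)Q^u_{z_k}w_k+\tau_kF(z_{k+1})-w_{k+1}.$$

Here $\|\mathcal N(0)\|\le\rho+C\kappa$, and the Lipschitz constant of $\mathcal N$ tends to zero with $r$, $\rho$ and $\kappa$.

For small $\rho$, the stable blocks of $\mathcal L$ and the inverses of its unstable blocks have norm at most $1/2$. Geometric series show that $\mathcal L$ is invertible on bounded sequences, uniformly in $(z_k)$. Thus, for a fixed small $r$ and all small $\rho$ and $\kappa$, (A.2) has a unique solution, and $\|w_k\|+|\tau_k|\le C(\rho+\kappa)$.

For $z_k=\Phi_{kT}z$, define $h(z)=(z+w_0,e_0)$. The contraction iterates depend continuously on $z$ and converge uniformly, so $h$ is continuous.

*Step 2: uniqueness.* Near $z\in\Lambda$, the function $\ell_z(v(s)-z)$ has derivative in $[\frac12,2]$ along solutions. Any nearby point can thus be moved along its orbit to the section $z+\ker\ell_z$. With Step 1, this gives $r_1>0$ with the following property.

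(U) Suppose that a complete solution $y=(v,e)$ in $\mathcal V\times\mathcal E$ and times $s_k$ satisfy $\|v(s_k)-\Phi_{kT}z\|\le r_1$ and $|s_{k+1}-s_k-T|\le r_1$ for all $k$. Then $h(z)=y(s_0+\theta)$, where $\theta=O(\|v(s_0)-z\|)$ is the small solution of $\ell_z(v(s_0+\theta)-z)=0$.

*Step 3: orbits are mapped to orbits.* Let $y$ be the solution through $h(z)$. For $|t|\le1$, (U) at the point $\Phi_tz$ gives $h(\Phi_tz)=y(t+\theta(t))$, where

$$\ell_{\Phi_tz}\big(v(t+\theta(t))-\Phi_tz\big)=0 .$$

Since $\ell_{\Phi_tz}=\ell_z\circ D\Phi_t(z)^{-1}$ is $C^1$ in $t$, so is $\theta$. Differentiating at $t=0$ gives the time change

$$1+\alpha(z)=\frac{1+\ell_zDF(z)(h_1(z)-z)}{\ell_z\big(F(h_1(z))+P(h(z))\big)}=1+O(\kappa).$$

*Step 4: injectivity.* If $h(z)=h(\bar z)$, the orbits of $z$ and $\bar z$ stay $O(\kappa)$-close after a time change with derivative $1+O(\kappa)$. Applying (U) to the unperturbed flow gives $z=\Phi_\theta\bar z$ with $\theta=O(\kappa)$. The function $t\mapsto\ell_z(h_1(\Phi_t\bar z))$ is strictly increasing near $t=0$, so $\theta=0$.

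*Step 5: maximality.* Let $y=(v,e)$ be a complete solution with $v$ within $\rho_0$ of $\Lambda$. Choose $z_k\in\Lambda$ within $\rho_0$ of $v(kT)$, and put $\varepsilon=\rho_0+\kappa$.

Step 1 for the unperturbed flow gives an orbit $x(t)$ of $F$ and times $t_k$ such that $x(t_k)-z_k$ and $t_{k+1}-t_k-T$ are $O(\varepsilon)$. This orbit stays near $\Lambda$. Since $\Lambda$ is isolated, it lies in $\Lambda$.

Let $s$ be the piecewise linear function with $s(t_k)=kT$. Then $s'=1+O(\varepsilon)$ and $v(s(t))-x(t)=O(\varepsilon)$ for all $t$. Now (U), with $z=x(t_0)$ and $s_k=s(t_0+kT)$, shows that $y$ lies in $h(\Lambda)$. ∎
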